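\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RN}{\R^N_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\operatorname{div}\operatorname{div}}

\begin{document}
\title{Best constants in weighted Calder\'on-Zygmund inequalities in $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the norm of the Beurling-Ahlfors transform in $L^p$ with a power weight, for every $1<p<\infty$ and every power for which the transform is bounded. For $N\ge3$ and every $1<p<\infty$ we find the best constant in $\||x|^\alpha D^2u\|_p\le C\||x|^\alpha\Delta u\|_p$ on an explicit interval of exponents $\alpha$, which ends at the critical value $N/p'$.

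\bigskip\noindent
Mathematics subject classification (2020): 42B20, 26D10, 35J15.

\noindent Keywords: Calder\'on-Zygmund inequalities, Beurling-Ahlfors transform, best constants, obstacle problem.
\end{abstract}

\section{Introduction}

In 1957 Stein \cite{stein} showed that Calder\'on-Zygmund singular integrals are bounded for the norm $\||x|^\alpha f\|_p$ whenever
\begin{equation}\label{range}
1<p<\infty,\qquad -\frac Np<\alpha<\frac N{p'}.
\end{equation}
His theorem yields the inequality
\begin{equation}\label{CZ}
\||x|^\alpha D^2u\|_p\le C\,\||x|^\alpha\Delta u\|_p,\qquad u\in C_c^\infty(\R^N\setminus\{0\}).
\end{equation}
For $N\ge3$, Metafune, Sobajima and Spina \cite{mss} determined all real $\alpha$ for which (\ref{CZ}) is true, by comparing it with the Rellich inequality $\||x|^{\alpha-2}u\|_p\le C\||x|^\alpha\Delta u\|_p$. The best Rellich constant is known for $2-N/p<\alpha<N/p'$ from the work of Davies and Hinz \cite{dh} and Mitidieri \cite{mit}, and for every $\alpha$ when $p=2$, see Caldiroli and Musina \cite{cm}. The best constant in (\ref{CZ}) was left undetermined in \cite{mss}.

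This second problem is difficult even without weights. Its model case is the Beurling-Ahlfors transform $S$ in the plane, defined by $Sf_{\bar z}=f_z$, so that $S\Delta u=4u_{zz}$. In 1982 Iwaniec \cite{iw} conjectured that the norm of $S$ in $L^p(\C)$ is $p^*-1$, where $p^*=\max\{p,p'\}$. The conjecture was proved in 2026 by Agazzi et al.\ \cite{ag}, shortly after Guerra \cite{gu} had treated real-valued functions. With a weight, the norm of $S$ was known up to a constant factor, see Petermichl and Volberg \cite{pv}. Exact values were known on functions with a single angular mode, where $S$ reduces to a Hardy operator, see Strzelecki \cite{st}. In one dimension, the norm of the Hilbert transform with a power weight was computed in 1977 by Verbitsky and Krupnik \cite{vk}. We know of no counterpart of their theorem for $S$ or for (\ref{CZ}) when $p\ne2$ and $\alpha\ne0$.

In this paper we solve the planar problem in the whole range (\ref{range}). We show that the best constant in $\||z|^\alpha Sf\|_p\le C\||z|^\alpha f\|_p$ is
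$$
C=\max\Big\{p^*-1,\ \frac{\sigma}{2-\sigma},\ \frac{2-\sigma}{\sigma}\Big\},\qquad \sigma=\alpha+\frac2p\in(0,2).
$$
For $N\ge3$ we show that the best constant in (\ref{CZ}) is
$$
C=\Big(\frac1N+\frac{N-1}{N}\Big(\frac{N/p+\alpha^+}{N/p'-\alpha^+}\Big)^2\Big)^{1/2},\qquad \alpha^+=\max\{\alpha,0\},
$$
if $p\le2$ and $1-(N-1)/p\le\alpha<N/p'$, or if $p>2$ and $N(1-2/p)\le\alpha<N/p'$.

The proofs use a decomposition obtained from an obstacle problem. For a constant obstacle, such decompositions go back to Brezis and Strauss \cite{bs}. They have recently been applied to weak type estimates, by Ouyang, Spector and Stockdale \cite{oss} for the Riesz transform and in \cite{bsd} for $S$. As in \cite{ag}, we pass to $L^p$ through the integrand of \v Sver\'ak and Burkholder and the integral formula of Baernstein and Montgomery-Smith \cite{bm}. The main theorem of \cite{ag} is not used, but we claim no novelty for $\alpha=0$.

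Three further ideas make the method sharp with weights. First, the obstacle is a power of $|x|$. Second, the method is applied to the singular integral plus a multiplication operator, chosen so that the sum is a multiple of an isometry on radial functions in a weighted $L^2$ space. Third, for $p>2$ and $N\ge3$ the obstacle problem is posed on matrix fields, with the Casimir operator of the rotation group in place of the Laplace-Beltrami operator.

The paper is arranged as follows. Section 2 contains the $L^2$ estimates, which come from spherical harmonics. In Section 3 we state the main theorems and deduce them from a result that transfers estimates from $L^2$ to $L^p$. This result is proved in Section 4, where the obstacle problem is studied. Section 5 deals with weights having several poles and with operators having measurable coefficients. An elementary inequality is proved in Appendix A.

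\bigskip\noindent
\textbf{Notation.} We write $r=|x|$, $\omega=x/r$ and $\RN=\R^N\setminus\{0\}$. The space $L^p_\alpha$ has norm $\|f\|_{p,\alpha}=\|r^\alpha f\|_p$, and $\|T\|_{p,\alpha}$ is the corresponding operator norm. Functions take values in $\C$ or in a finite dimensional complex Hilbert space, and $v\cdot w$ is the real part of the inner product. Matrices carry the Hilbert-Schmidt norm. We denote by $V$ the space of complex symmetric $N\times N$ matrices with zero trace, and $\dd v=\sum\partial_{ij}v_{ij}$. The eigenvalues of the Laplace-Beltrami operator $-\Delta_0$ on the unit sphere are $\lambda_n=n(n+N-2)$, $n\ge0$.

\section{Calder\'on-Zygmund inequalities in $L^2(\R^N)$}

\subsection{The operators $R$, $H$ and $S$}

Let $R_{ij}$ be the Fourier multiplier with symbol $\xi_i\xi_j/|\xi|^2$ and let $R=(R_{ij})$. Then $R\Delta u=D^2u$ and $\tr Rg=g$. If $N=2$, then $S=R_{11}-R_{22}-2iR_{12}$. We normalize the trace-free part of $R$ by setting
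$$
Hg=\sqrt{\tfrac N{N-1}}\Big(Rg-\frac gN I\Big),\qquad E(x)=\sqrt{\tfrac N{N-1}}\Big(\omega\otimes\omega-\frac1NI\Big).
$$
Then $|E|=1$ and
\begin{equation}\label{pyth}
|Rg|^2=\frac1N|g|^2+\frac{N-1}N|Hg|^2 .
\end{equation}
Under (\ref{range}) these operators are bounded in $L^p_\alpha$ by \cite{stein}. Moreover $L^p_\alpha\subset L^1_{loc}(\R^N)$ and, by density, $\Delta R_{ij}g=\partial_{ij}g$ in $\mathcal D'(\R^N)$.

Fix a radial $\varrho\in C_c^\infty(\{|x|<1\})$ with integral $1$ and put $\varrho_\ell=\ell^{-N}\varrho(\cdot/\ell)$. We say that a distribution $W$ \emph{vanishes at infinity} if $W*\varrho_\ell\to0$ pointwise as $\ell\to\infty$.

\begin{lem}\label{basic}
Assume (\ref{range}) and $N\ge2$.
\begin{itemize}
\item[(i)] Every element of $L^p_\alpha$ vanishes at infinity. If $W_1,W_2\in\mathcal D'(\R^N)$ vanish at infinity and $\Delta W_1=\Delta W_2$, then $W_1=W_2$.
\item[(ii)] The set $\{\Delta u:u\in C_c^\infty(\RN)\}$ is dense in $L^p_\alpha$.
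\end{itemize}
\end{lem}
{\sc Proof.} (i) H\"older's inequality gives $|W*\varrho_\ell(x)|\le C\ell^{-\alpha-N/p}\|W\|_{p,\alpha}$ for $\ell>|x|$. The second assertion follows from the mean value property of the harmonic function $W_1-W_2$.

(ii) If $w\in L^{p'}_{-\alpha}$ annihilates this set, then $w$ is harmonic in $\RN$. Its coefficients with respect to spherical harmonics have the form $c_1r^n+c_2r^{2-N-n}$, or $c_1+c_2\log r$ when $N=2$ and $n=0$. They belong to $L^{p'}((0,\infty),r^{N-1-\alpha p'}dr)$. Integrability at infinity excludes $r^n$ and $\log r$, and a single power is never integrable at both ends. Hence $w=0$.\qed

By (i), the extensions of $R$ to different spaces $L^p_\alpha$ are consistent. By (ii), the best constant in (\ref{CZ}) is $\|R\|_{p,\alpha}$ in the range (\ref{range}).

\subsection{The $L^2$ estimates}

\begin{prop}\label{L2plane}
Let $N=2$, $0\le\beta<1$ and $K=1/(1-\beta)$. Then
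$$\Big\|Sg+(K-1)\frac{\bar z}{z}\,g\Big\|_{2,\beta}\le K\|g\|_{2,\beta}.$$
\end{prop}
{\sc Proof.} By Lemma \ref{basic} we may take $g=f_{\bar z}$ with $f\in C_c^\infty(\C\setminus\{0\})$. We must compare $zf_z+(K-1)\bar zf_{\bar z}$ with $K\bar zf_{\bar z}$ in $L^2_{\beta-1}$. Write $f=r^{-\beta}w(\log r,\theta)$ and take the Fourier transform of $w$ on the cylinder. The operators $2z\partial_z=r\partial_r-i\partial_\theta$ and $2\bar z\partial_{\bar z}=r\partial_r+i\partial_\theta$ become multiplication by $\zeta+n$ and $\zeta-n$, where $n\in\Z$ and $\operatorname{Re}\zeta=-\beta$. Since $K\beta=K-1$,
$$
|\zeta+n+(K-1)(\zeta-n)|^2-K^2|\zeta-n|^2=-4(K-1)\,n(n+1)\le0 .
$$
Plancherel's theorem concludes the proof.\qed

\begin{prop}\label{L2space}
Let $N\ge3$.
\begin{itemize}
\item[(i)] If $0\le\beta<N/2$ and $K=N/(N-2\beta)$, then
$$\|Hg+(K-1)gE\|_{2,\beta}\le K\|g\|_{2,\beta}.$$
\item[(ii)] If $(3-N)/2\le\beta\le0$, then $\|Hg\|_{2,\beta}\le\|g\|_{2,\beta}$.
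\end{itemize}
\end{prop}
{\sc Proof.} We may take $g=\Delta u$ with $u\in C_c^\infty(\RN)$. We may also take $u$ real, since the operators are real. Multiply the identity
$$|D^2u|^2-g^2=\Delta|\nabla u|^2-\sum\partial_{ij}(\partial_iu\,\partial_ju)$$
by $r^{2\beta}$ and integrate by parts twice. With $s=\beta+N/2$ we obtain
\begin{equation}\label{bochner}
\int r^{2\beta}(|D^2u|^2-g^2)=2\beta\int r^{2\beta-2}\Big[(N-1)u_r^2+(2s-3)(|\nabla u|^2-u_r^2)\Big].
\end{equation}
By (\ref{pyth}), $|Hg|^2-g^2=\frac N{N-1}(|D^2u|^2-g^2)$, and (ii) follows.

For (i), note that $Hg\cdot E=g-\frac N{N-1}(g-u_{rr})$ and $K-1=\beta/(N-s)$. Therefore
$$
|Hg+(K-1)gE|^2-K^2g^2=\frac N{N-1}\Big[|D^2u|^2-g^2-\frac{2\beta}{N-s}\,g(g-u_{rr})\Big].
$$
In view of (\ref{bochner}), it suffices to prove that
\begin{equation}\label{goal}
(N-s)\int r^{2\beta-2}\Big[(N-1)u_r^2+(2s-3)(|\nabla u|^2-u_r^2)\Big]\le\int r^{2\beta}g(g-u_{rr}).
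\end{equation}
Write $u=r^{2-s}w(\log r,\omega)$, expand $w$ in spherical harmonics and take the Fourier transform in $\log r$, with dual variable $y$. Put $\zeta=2-s+iy$. On harmonics of order $n$, the operators $r\partial_r$, $r^2\Delta$ and $r^2(\Delta-\partial_r^2)$ become multiplication by $\zeta$, $\zeta(\zeta+N-2)-\lambda_n$ and $(N-1)\zeta-\lambda_n$. The two sides of (\ref{goal}) are thus quadratic forms with symbols
\begin{align*}
q_1&=(N-s)\big[(N-1)|\zeta|^2+(2s-3)\lambda_n\big],\\
q_2&=\operatorname{Re}\big[(\zeta(\zeta+N-2)-\lambda_n)((N-1)\bar\zeta-\lambda_n)\big]\\
&=(N-s)(N-1)|\zeta|^2+\lambda_n\big[\lambda_n+y^2-(2-s)^2-(2N-3)(2-s)\big].
\end{align*}
Their difference is
$$q_2-q_1=\lambda_n\big[\lambda_n-(N-1)+y^2+(s-1)^2\big].$$
It is nonnegative because $\lambda_0=0$ and $\lambda_n\ge N-1$ for $n\ge1$.\qed

\section{Calder\'on-Zygmund inequalities in $L^p(\R^N)$}

\subsection{The main results}

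Throughout this section $\sigma=\alpha+N/p$, so that (\ref{range}) means $0<\sigma<N$.

\begin{teo}\label{plane}
Let $N=2$, $1<p<\infty$ and $-2/p<\alpha<2/p'$. Then
$$
\|S\|_{p,\alpha}=\max\Big\{p^*-1,\ \frac{\sigma}{2-\sigma},\ \frac{2-\sigma}{\sigma}\Big\}.
$$
In particular, $\|S\|_{p,\alpha}=p^*-1$ if and only if $\alpha$ lies in the closed interval with endpoints $0$ and $2-4/p$.
\end{teo}

\begin{teo}\label{space}
Let $N\ge3$ and assume one of the following conditions:
\begin{itemize}
\item[(i)] $1<p\le2$ and $1-\frac{N-1}p\le\alpha<\frac N{p'}$;
\item[(ii)] $2<p<\infty$ and $N\big(1-\frac2p\big)\le\alpha<\frac N{p'}$.
\end{itemize}
Then $\|H\|_{p,\alpha}=\kappa$ and the best constant in (\ref{CZ}) is $C(N,p,\alpha)$, where
$$
\kappa=\frac{N/p+\alpha^+}{N/p'-\alpha^+},\qquad C(N,p,\alpha)=\Big(\frac1N+\frac{N-1}N\kappa^2\Big)^{1/2}.
$$
\end{teo}

\begin{os}{\rm
For $p=2$ the interval in (i) cannot be enlarged to the left. Indeed, if $\beta<(3-N)/2$, then (\ref{bochner}) is positive when $u$ is a fixed radial function times a spherical harmonic of large order, so that $C>1$. For $N\ge3$ and $p\ne2$ we do not determine the best constant outside the intervals of Theorem \ref{space}.}
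\end{os}

The upper bounds rest on the next result, which is proved in Section 4.

\begin{prop}\label{transfer}
Let $1<p\le2$, $a,b\in\R$ and
$$\beta=\frac{b-a}2,\qquad \alpha=\frac b{p'}-\frac ap .$$
Let $T$ be an operator of one of the following two types, with bounded measurable coefficients $m_{ij}$.
\begin{itemize}
\item[(I)] $N\ge2$, $0\le a\le N-2$, $0\le b<N$, $f$ is scalar and
$$Tf=\sum m_{ij}R_{ij}f.$$
The $m_{ij}$ may be vector valued.
\item[(II)] $N\ge3$, $a=N-2$, $2<b\le N+2$, $f$ takes values in $V$, $c\in\R$ and
$$Tf=c\,r^{-2}\sum R_{ij}(r^2f_{ij})+\sum m_{ij}f_{ij}.$$
\end{itemize}
Assume that $\|T\|_{2,\beta}\le1$. Then, for $K\ge1$, $0\le\tau\le1/2$ and $f\in L^p_\alpha$,
\begin{equation}\label{transfer-ineq}
\Big\|\Big(\tau|f|^2+\big(K|Tf|+(K-1)|f|\big)^2\Big)^{1/2}\Big\|_{p,\alpha}\le\big(\tau+(Kp'-1)^2\big)^{1/2}\|f\|_{p,\alpha}.
\end{equation}
In particular $\|T\|_{p,\alpha}\le1/(p-1)$.
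\end{prop}

Operators of type (I) may contain a multiplication operator, because $f=\tr Rf$. In both cases $T$ is bounded in $L^p_\alpha$ by Stein's theorem: the exponent $\alpha$ satisfies (\ref{range}) in case (I), and $\alpha-2$ does in case (II).

The lower bounds are elementary.

\begin{lem}\label{lower}
Assume (\ref{range}) and $N\ge2$.
\begin{itemize}
\item[(i)] $\|T\|_{p,\alpha}\ge\|T\|_{p,0}$ for $T=R,H$ and, if $N=2$, for $T=S$.
\item[(ii)] We have
$$\|H\|_{p,\alpha}\ge\frac\sigma{N-\sigma},\qquad \|R\|_{p,\alpha}^2\ge\frac1N+\frac{N-1}N\Big(\frac\sigma{N-\sigma}\Big)^2 .$$
If $N=2$, then also $\|S\|_{p,\alpha}\ge\sigma/(2-\sigma)$.
\end{itemize}
\end{lem}
{\sc Proof.} (i) Given $u\in C_c^\infty(\RN)$, test $T$ on the Laplacian of $u((x-e_1)/\eps)$. As $\eps\to0$, the weight tends to $1$ uniformly on the support of this function. The assertion follows from Lemma \ref{basic} (ii).

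(ii) Let $0\ne\chi\in C_c^\infty(\R)$ and let $u$ be radial with $u_r=r^{1-\sigma}\chi(k^{-1}\log r)$. Put $g=\Delta u$. The Hessian of $u$ has compact support in $\RN$, so $Rg=D^2u$ by Lemma \ref{basic} (i). Hence
\begin{equation}\label{radial}
\begin{aligned}
g&=r^{-\sigma}\Big((N-\sigma)\chi+\frac{\chi'}k\Big),\\
Hg&=\Big(u_{rr}-\frac{u_r}r\Big)E=r^{-\sigma}\Big(-\sigma\chi+\frac{\chi'}k\Big)E,
\end{aligned}
\end{equation}
where $\chi$ and $\chi'$ are evaluated at $k^{-1}\log r$. If $N=2$, then $|Sg|=|u_{rr}-u_r/r|$. Since $r^{(\alpha-\sigma)p}dx=d(\log r)\,d\omega$, it remains to let $k\to\infty$ and use (\ref{pyth}).\qed

We also use the interpolation theorem of Stein and Weiss \cite{sw}. If a linear operator has norm $M_j$ with respect to $\|w_jf\|_p$, $j=0,1$, then its norm with respect to $\|w_0^{1-\theta}w_1^\theta f\|_p$ is at most $M_0^{1-\theta}M_1^\theta$, for $0<\theta<1$. The same holds for operators with values in a Hilbert space.

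\subsection{The plane}

{\sc Proof of Theorem \ref{plane}.} Assume first that $p\le2$ and $\alpha\ge0$, that is $2/p\le\sigma<2$. Choose
$$a=0,\qquad b=\alpha p',\qquad \beta=\frac b2,\qquad K=\frac1{1-\beta},$$
and let
$$Tf=\frac1K\Big(Sf+(K-1)\frac{\bar z}zf\Big).$$
This operator is of type (I), and $\|T\|_{2,\beta}\le1$ by Proposition \ref{L2plane}. Moreover $|Sf|\le K|Tf|+(K-1)|f|$. Inequality (\ref{transfer-ineq}) with $\tau=0$ gives
$$\|S\|_{p,\alpha}\le Kp'-1=\frac{\sigma}{2-\sigma},$$
and equality holds by Lemma \ref{lower} (ii).

Next let $f\in C_c^\infty(\C\setminus\{0\})$ and $F(z)=f(1/z)$. With $\tilde\alpha=2-4/p-\alpha$, a change of variables gives
$$\|F_z\|_{p,\alpha}=\|f_z\|_{p,\tilde\alpha},\qquad \|F_{\bar z}\|_{p,\alpha}=\|f_{\bar z}\|_{p,\tilde\alpha}.$$
By Lemma \ref{basic} (ii), the norm of $S$ is therefore unchanged when $\sigma$ is replaced by $2-\sigma$. Thus it equals $(2-\sigma)/\sigma$ for $0<\sigma\le2/p'$.

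At $\sigma=2/p'$ and at $\sigma=2/p$ we have found the value $1/(p-1)$. Between these two points the norm is at most $1/(p-1)$ by interpolation, and at least $1/(p-1)$ by Lemma \ref{lower} (i). This proves the theorem for $p\le2$.

Finally, the symbol of $S$ is even, so $\int(Sf)g=\int f(Sg)$ and $\|S\|_{p,\alpha}=\|S\|_{p',-\alpha}$. This duality replaces $\sigma$ by $2-\sigma$ and preserves $p^*$. The case $p>2$ follows.\qed

\subsection{Higher dimensions}

{\sc Proof of Theorem \ref{space}.} The lower bounds follow from Lemma \ref{lower} (ii) when $\alpha\ge0$. For $\alpha<0$ they follow from Lemma \ref{lower} (i) and the case $\alpha=0$. We prove the upper bounds.

\smallskip
(i) If $\alpha\ge0$, choose
$$a=0,\qquad b=\alpha p',\qquad K=\frac N{N-b}.$$
If $\alpha<0$, then $p<N-1$ and we choose
$$b=\frac{-\alpha p}{N-1-p}\in(0,1],\qquad a=(N-2)b,\qquad K=1 .$$
In both cases $\alpha=b/p'-a/p$ and $Kp'-1=\kappa$. The number $\beta=(b-a)/2$ lies in $[0,N/2)$ in the first case and in $[(3-N)/2,0]$ in the second. By Proposition \ref{L2space}, the operator of type (I)
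$$Tf=\frac1K\big(Hf+(K-1)fE\big)$$
is a contraction in $L^2_\beta$. Since $|Hf|\le K|Tf|+(K-1)|f|$, inequality (\ref{transfer-ineq}) with $\tau=0$ gives $\|H\|_{p,\alpha}\le\kappa$. Taking instead $\tau=1/(N-1)\le1/2$ and using (\ref{pyth}), we get $\|R\|_{p,\alpha}\le C(N,p,\alpha)$.

\smallskip
(ii) Define $\gamma$ and $K$ by
$$N-2\gamma=p\Big(\frac N{p'}-\alpha\Big),\qquad K=\frac N{N-2\gamma}.$$
The hypothesis on $\alpha$ says that $0\le\gamma<N/2$, and we have $Kp-1=\kappa$. By Proposition \ref{L2space}, the operator $Ug=K^{-1}(Hg+(K-1)gE)$ is a contraction in $L^2_\gamma$. Its adjoint with respect to Lebesgue measure acts on $V$-valued functions by
$$
U^*F=\frac1K\Big(\sqrt{\tfrac N{N-1}}\sum R_{ij}F_{ij}+(K-1)\sum E_{ij}F_{ij}\Big),
$$
and it is a contraction in $L^2_{-\gamma}$. Hence $Tf=r^{-2}U^*(r^2f)$ is a contraction in $L^2_{2-\gamma}$. It is of type (II) with $a=N-2$ and $b=N+2-2\gamma$, for which $(b-a)/2=2-\gamma$.

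We apply Proposition \ref{transfer} with the exponent $p'<2$. Since $b/p-a/p'=2-\alpha$, we obtain
$$\|U\|_{p,\alpha}=\|U^*\|_{p',-\alpha}=\|T\|_{p',2-\alpha}\le\frac1{p'-1}=p-1 .$$
Therefore $\|H\|_{p,\alpha}\le K(p-1)+K-1=\kappa$. The bound for $R$ follows from (\ref{pyth}) and the triangle inequality in $L^{p/2}$.\qed

\section{The obstacle problem}

In this section $a$, $b$, $\beta$ are as in case (I) or (II) of Proposition \ref{transfer}, and
$$h=r^{-b},\qquad \phi=r^{-a}.$$
The function $\phi$ is superharmonic and $\phi/h=r^{2\beta}$. The functions $f$ and $v$ below are scalar in case (I) and $V$-valued in case (II).

\subsection{The operator $\LL$}

Let $A$ run over the matrices $e_i\otimes e_j-e_j\otimes e_i$, $i<j$, and let $D_A=(Ax)\cdot\nabla$. Then $\sum_AD_A^2=\Delta_0$. We set
$$Z_Av=D_Av\quad\text{in case (I)},\qquad Z_Av=D_Av+vA-Av\quad\text{in case (II)},$$
and
$$\LL=(x\cdot\nabla)^2+(N-2)\,x\cdot\nabla+\sum_AZ_A^2 .$$
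In case (I), $\LL=r^2\Delta$. In case (II), $\LL-r^2\Delta$ is a first order operator with polynomial coefficients. The map $w\mapsto wA-Aw$ is skew-symmetric on $V$, so in both cases
\begin{equation}\label{leibniz}
D_A(v\cdot w)=Z_Av\cdot w+v\cdot Z_Aw .
\end{equation}
It follows that $-r^{-2}\LL$ is associated in $\RN$ with the symmetric form
$$\mathfrak a(v,w)=\int\Big(v_r\cdot w_r+r^{-2}\sum_AZ_Av\cdot Z_Aw\Big)dx .$$

\begin{lem}\label{commute}
In case (II), $\dd(\LL v)=\Delta(r^2\dd v)$ for every $V$-valued distribution $v$ on $\R^N$.
\end{lem}
{\sc Proof.} Both sides are differential operators with smooth coefficients, so we may assume that $v$ is smooth. The operator $P=r^2\dd$ commutes with dilations, hence with $x\cdot\nabla$. For every rotation $O$ we have $P(O^Tv(O\,\cdot)O)=(Pv)(O\,\cdot)$. Taking $O=e^{\theta A}$ and differentiating at $\theta=0$ gives $PZ_A=D_AP$. Therefore $P\LL v=r^2\Delta Pv$, and we divide by $r^2$.\qed

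\subsection{The decomposition}

\begin{prop}\label{obstacle}
Let $f\in C_c^\infty(\RN)$ and $t>0$. There exist $\mu\in L^2_\beta$ and an open set $\Omega\subset\RN$ such that
\begin{itemize}
\item[(i)] $|\mu|\le th$ a.e., with equality in $\Omega$, and $\mu=f$ a.e.\ outside $\Omega$;
\item[(ii)] $\displaystyle t\int_\Omega h\phi\,dx\le\int_\Omega|f|\phi\,dx$;
\item[(iii)] $T\mu=Tf$ a.e.\ outside $\Omega$, for every operator $T$ of the given type.
\end{itemize}
\end{prop}
{\sc Proof.} \emph{Step 1: a minimum problem.} Consider the convex functional
$$J(v)=\frac12\mathfrak a(v,v)+t\int h|v|-\int f\cdot v .$$
If $N\ge3$, we work in $D^{1,2}$, the completion of $C_c^\infty(\R^N)$ for the norm $\|\nabla v\|_2$. Hardy's inequality $\|v/r\|_2\le\frac2{N-2}\|v_r\|_2$ shows that $\mathfrak a(v,v)$ is comparable to $\|\nabla v\|_2^2$ and that the last term of $J$ is continuous. The middle term is lower semicontinuous by Fatou's lemma. Hence $J$ has a minimizer $v$.

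If $N=2$, we work in $\{v\in W^{1,2}_{loc}(\R^2):\nabla v\in L^2\}$. Since $0\le b<2$, there is a disc $B$ containing the support of $f$ with $t\int_Bh\ge2\|f\|_1$, and $h\in L^q(B)$ for some $q>1$. Let $v_B$ be the mean of $v$ over $B$ with weight $h$. The Sobolev-Poincar\'e inequality gives $\|v-v_B\|_{L^2(B)}\le C\|\nabla v\|_2$, whence
$$\Big|\int f\cdot v\Big|\le C\|\nabla v\|_2+\|f\|_1|v_B|\le C\|\nabla v\|_2+\frac t2\int h|v| .$$
Minimizing sequences are therefore bounded in $W^{1,2}_{loc}$, with gradients bounded in $L^2$. Again a minimizer $v$ exists.

\smallskip
\emph{Step 2: proof of (i).} Comparing $J(v)$ with $J(v\pm\eps\psi)$ we find
$$\Big|\mathfrak a(v,\psi)-\int f\cdot\psi\Big|\le t\int h|\psi|,\qquad\psi\in C_c^\infty(\RN).$$
Thus
\begin{equation}\label{EL}
\mu:=f+r^{-2}\LL v
\end{equation}
is a function in $\RN$ with $|\mu|\le th$. In case (I) the function $h$ is locally integrable, so every $\psi\in C_c^\infty(\R^N)$ is allowed and $\Delta v=\mu-f$ in $\mathcal D'(\R^N)$.

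Interior elliptic regularity gives $v\in W^{2,q}_{loc}(\RN)$ for all $q<\infty$. In particular
$$\Omega=\{x\in\RN:v(x)\ne0\}$$
is open. Differentiating $J$ along $\psi\in C_c^\infty(\Omega)$ shows that $\mu=th\,v/|v|$ in $\Omega$. The gradient of a Sobolev function vanishes a.e.\ on its zero set. Applying this twice, we see that $v$, $\nabla v$ and $D^2v$ vanish a.e.\ outside $\Omega$. Hence $\mu=f$ there.

\smallskip
\emph{Step 3: proof of (ii).} Let $v_\eps=(|v|^2+\eps^2)^{1/2}$. By (\ref{leibniz}),
$$D_A^2v_\eps=\frac{v\cdot Z_A^2v}{v_\eps}+\frac{|Z_Av|^2}{v_\eps}-\frac{(v\cdot Z_Av)^2}{v_\eps^3}\ge\frac{v\cdot Z_A^2v}{v_\eps}.$$
The same computation applies to $x\cdot\nabla$. Summing and using (\ref{EL}), we get $\Delta v_\eps\ge(\mu-f)\cdot v/v_\eps$ in $\RN$. Letting $\eps\to0$ we obtain
\begin{equation}\label{kato}
\int\nabla|v|\cdot\nabla\psi+t\int_\Omega h\psi\le\int_\Omega|f|\psi,\qquad0\le\psi\in C_c^\infty(\RN).
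\end{equation}

If $N\ge3$, inequality (\ref{kato}) extends to all nonnegative $\psi\in D^{1,2}$, by density and Fatou's lemma. Take $\psi_k=\min\{\phi,k,kr^{2-N}\}$. This function is superharmonic and belongs to $D^{1,2}$. Since $0\le|v|\in D^{1,2}$, the first term in (\ref{kato}) is nonnegative. As $\psi_k$ increases to $\phi$, (ii) follows.

If $N=2$, then $\phi=1$. Take $\psi_k=\chi(k^{-1}\log r)$, where $\chi\in C_c^\infty(\R)$, $0\le\chi\le1$ and $\chi(0)=1$. Then $\psi_k\to1$ pointwise and $\|\nabla\psi_k\|_2\to0$, and (ii) follows by Fatou's lemma.

By (i) and (ii), $\int_\Omega|\mu|^2r^{2\beta}=t^2\int_\Omega h\phi<\infty$. Hence $\mu\in L^2_\beta$.

\smallskip
\emph{Step 4: proof of (iii).} In case (I) we have $|\beta|<N/2$. The distributions $R_{ij}(\mu-f)$ and $\partial_{ij}v$ have the same Laplacian in $\R^N$. The first vanishes at infinity because it lies in $L^2_\beta$, and the second does because $\nabla v\in L^2$. By Lemma \ref{basic},
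$$R(\mu-f)=D^2v ,$$
which is zero a.e.\ outside $\Omega$.

In case (II) put $G=r^2(\mu-f)$. Then $G\in L^2_{\beta-2}$ with $-N/2<\beta-2\le0$, and $\LL v=G$ in $\RN$. We claim that this equation holds in $\mathcal D'(\R^N)$. Let $\psi\in C_c^\infty(\R^N)$, and let $\chi$ be a smooth function equal to $0$ near the origin and to $1$ for $r\ge1$. The formal adjoint $\LL^*$ is a polynomial in $x\cdot\nabla$ and the $Z_A$. Hence $\LL^*(\psi\,\chi(\cdot/\eps))$ is bounded uniformly in $\eps$, and it tends to $\LL^*\psi$ in $\RN$ as $\eps\to0$. Since $v,G\in L^1_{loc}(\R^N)$, the claim follows by dominated convergence.

By Lemma \ref{commute}, the distributions $\sum R_{ij}G_{ij}$ and $W=r^2\dd v$ have the same Laplacian. The first lies in $L^2_{\beta-2}$. The second also vanishes at infinity: for $\ell>|x|$,
$$|W*\varrho_\ell(x)|\le C\ell^{-N}\int_{\{r<2\ell\}}|v| ,$$
and the right-hand side tends to $0$ because $v\in L^{2N/(N-2)}$. Therefore
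$$\sum R_{ij}G_{ij}=r^2\dd v ,$$
which is zero a.e.\ outside $\Omega$. Together with (i), this proves (iii).\qed

\subsection{From $L^2$ to $L^p$}

{\sc Proof of Proposition \ref{transfer}.} By density we may assume that $f\in C_c^\infty(\RN)$. Put
$$X=\frac{|f|}h,\qquad Y=\frac{|Tf|}h,\qquad d\nu=h\phi\,dx .$$
Since $h^{-1}\phi=r^{2\beta}$ and $h^{1-p}\phi=r^{\alpha p}$, both $X$ and $Y$ belong to $L^2(\nu)\cap L^p(\nu)$. We claim that
\begin{equation}\label{burk}
\int(X+Y)^{p-1}\Big(Y-\frac X{p-1}\Big)d\nu\le0 .
\end{equation}
Inequality (\ref{transfer-ineq}) follows from this claim and Lemma \ref{pointwise}.

For $p=2$, (\ref{burk}) is the hypothesis $\|T\|_{2,\beta}\le1$. Let $p<2$. For $t>0$ we use the function of \v Sver\'ak and Burkholder
$$
\Phi_t(X,Y)=\begin{cases}X^2-Y^2&\text{if }X+Y\le t,\\ X^2-(t-X)^2=2tX-t^2&\text{if }X+Y>t.\end{cases}
$$
The definition gives
\begin{gather*}
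\Phi_t\ge2tX-t^2,\qquad \Phi_t\ge X^2-Y^2\ \text{ if }X\le t,\\
|\Phi_t|\le2(X+Y)\min\{t,X+Y\}.
\end{gather*}
Take $\mu$ and $\Omega$ from Proposition \ref{obstacle}. Part (ii) says that $t\,\nu(\Omega)\le\int_\Omega X\,d\nu$. Hence
$$\int_\Omega\Phi_t\,d\nu\ge2t\int_\Omega X\,d\nu-t^2\nu(\Omega)\ge t^2\nu(\Omega)=\int_\Omega|\mu|^2r^{2\beta}dx .$$
Outside $\Omega$ we have $X=|\mu|/h\le t$ and $Y=|T\mu|/h$. Hence
$$\int_{\R^N\setminus\Omega}\Phi_t\,d\nu\ge\int_{\R^N\setminus\Omega}\big(|\mu|^2-|T\mu|^2\big)r^{2\beta}dx .$$
Adding the two inequalities, we obtain for every $t>0$
\begin{equation}\label{level}
\int\Phi_t(X,Y)\,d\nu\ge\|\mu\|_{2,\beta}^2-\|T\mu\|_{2,\beta}^2\ge0 .
\end{equation}
Splitting the integral at $t=X+Y$ gives the formula of \cite{bm},
$$\int_0^\infty t^{p-3}\Phi_t(X,Y)\,dt=\frac2{p(2-p)}(X+Y)^{p-1}\Big(\frac X{p-1}-Y\Big).$$
The bound on $|\Phi_t|$ shows that $\int_0^\infty t^{p-3}|\Phi_t|\,dt\le C_p(X+Y)^p$. We may therefore multiply (\ref{level}) by $t^{p-3}$, integrate in $t$ and apply Fubini's theorem. This gives (\ref{burk}).\qed

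\section{Special cases and generalizations}

\subsection{Weights with several poles}

\begin{cor}
Let $x_1,\dots,x_m\in\R^N$ and let $\alpha_1,\dots,\alpha_m$ be nonzero numbers of the same sign, whose sum $\alpha$ satisfies (\ref{range}). Put $w=\prod|x-x_j|^{\alpha_j}$. If $T$ is $R$, $H$ or $S$, then the best constant in $\|wTf\|_p\le C\|wf\|_p$ is $\|T\|_{p,\alpha}$.
\end{cor}
{\sc Proof.} The weight $w$ is a geometric mean of translates of $|x|^\alpha$, with exponents $\alpha_j/\alpha$. Since $T$ commutes with translations, repeated interpolation gives $C\le\|T\|_{p,\alpha}$. For the converse, test on the Laplacian of $u(x/\ell)$ with $u\in C_c^\infty(\RN)$. As $\ell\to\infty$, $\ell^{-\alpha}w(\ell x)\to|x|^\alpha$ uniformly on the support of $u$. Lemma \ref{basic} (ii) concludes the proof.\qed

For example, if $Q$ is a polynomial of degree $d\ge1$ in $z$ and $-2/p<\gamma d<2/p'$, then the norm of $S$ for the weight $w=|Q|^\gamma$ is given by Theorem \ref{plane} with $\alpha=\gamma d$.

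\subsection{Operators with measurable coefficients}

The next result reduces to the Cordes condition when $p=2$ and $\alpha=0$.

\begin{cor}
Let $N,p,\alpha,\kappa$ be as in Theorem \ref{space}. Let $M(x)$ be a measurable real symmetric matrix with $\tr M=N$, and put $\delta=\sqrt{(N-1)/N}\,\|M-I\|_\infty$. If $\delta\kappa<1$, then
$$\|D^2u\|_{p,\alpha}\le\frac{C(N,p,\alpha)}{1-\delta\kappa}\,\|\tr(MD^2u)\|_{p,\alpha},\qquad u\in C_c^\infty(\RN).$$
If $\alpha\ge0$, there is a uniformly elliptic $M$ with $\delta\kappa=1$ for which no such estimate holds, whatever the constant.
\end{cor}
{\sc Proof.} With $g=\Delta u$ we have
$$\tr(MD^2u)=g+\sqrt{\tfrac{N-1}N}\,\tr\big((M-I)Hg\big).$$
By Theorem \ref{space}, the norm of this function is at least $(1-\delta\kappa)\|g\|_{p,\alpha}$. A second application of that theorem gives the estimate.

For the last assertion take $M=I+\kappa^{-1}\sqrt{N/(N-1)}\,E$. Its eigenvalues are $1+1/\kappa$ and $1-1/((N-1)\kappa)$, and they are positive because $\kappa\ge1$. By Lemma \ref{basic} (ii), an estimate for this $M$ would give $\|g\|_{p,\alpha}\le C\|\tr(MRg)\|_{p,\alpha}$ for all $g\in L^p_\alpha$. Since $\kappa=\sigma/(N-\sigma)$, the functions in (\ref{radial}) satisfy $\tr(MRg)=(1+\kappa^{-1})r^{-\sigma}\chi'/k$. Letting $k\to\infty$ gives a contradiction.\qed

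\appendix
\section{A pointwise inequality}

For $K=1$ and $\tau=0$ the following lemma is Burkholder's majorization \cite{bu}. For $K=1$ and $\tau>0$, inequalities of this kind were studied by Boros, Janakiraman and Volberg \cite{bjv} and by Ivanisvili \cite{iv}. We give a direct proof of the form needed above.

\begin{lem}\label{pointwise}
Let $1<p\le2$, $K\ge1$, $0\le\tau\le1/2$ and $\kappa=Kp'-1$. There exists $\Lambda>0$ such that, for all $X,Y\ge0$,
$$
\Big(\tau X^2+\big(KY+(K-1)X\big)^2\Big)^{p/2}-(\tau+\kappa^2)^{p/2}X^p\le\Lambda(X+Y)^{p-1}\Big(Y-\frac X{p-1}\Big).
$$
\end{lem}
{\sc Proof.} By homogeneity we may assume that $X+Y=1$. Put $d=p-1$ and $s=p'X$. Then $-1\le s-1\le1/d$ and $Y-X/d=1-s$. The left-hand side equals $(p')^{-p}(\tau+\kappa^2)^{p/2}\big(Q(s)^{p/2}-s^p\big)$, where
$$Q(s)=\frac{\tau s^2+(\kappa+1-s)^2}{\tau+\kappa^2}=1+2c_1(s-1)+c_2(s-1)^2 .$$
Since $\kappa\ge1/d\ge1$ and $\tau\le1/2$,
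$$c_1=\frac{\tau-\kappa}{\tau+\kappa^2}<0,\qquad c_2=\frac{1+\tau}{\tau+\kappa^2}\le\frac{3d^2}{2+d^2}\le\frac{3d^2}{1+2d}.$$
The concavity of $y\mapsto y^{p/2}$ gives
$$Q(s)^{p/2}\le1+pc_1(s-1)+\frac p2c_2(s-1)^2 .$$
On the other hand, Taylor's formula and Jensen's inequality for the probability measure $2(1-y)\,dy$ on $[0,1]$ give
\begin{align*}
s^p-1-p(s-1)&=pd\,(s-1)^2\int_0^1(1-y)\big(1+y(s-1)\big)^{d-1}dy\\
&\ge\frac{pd}2(s-1)^2\Big(1+\frac{s-1}3\Big)^{d-1}\ge\frac{pd}2(s-1)^2\Big(1+\frac1{3d}\Big)^{d-1}.
\end{align*}
By Bernoulli's inequality, $(1+\frac1{3d})^{1-d}\le\frac{1+2d}{3d}$. The last expression is therefore at least $\frac p2c_2(s-1)^2$. Subtracting, we find
$$Q(s)^{p/2}-s^p\le p(1-c_1)(1-s),$$
which proves the lemma.\qed

\end{document}
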